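\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbf R}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\Sph}{\mathbf S}
\newcommand{\rB}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\WF}{\mathrm{WF}_{\mathrm g}^{\sigma}}
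\newcommand{\WFs}{\mathrm{WF}_{\mathrm g}^{\sigma,s}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Conditions for propagation of anisotropic Gabor singularities]
{Necessary and sufficient conditions for propagation of anisotropic Gabor singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the anisotropic Shubin Hamiltonians for which the anisotropic Gabor wave front set of a solution to a Schr\"odinger type equation is determined by that of the initial datum. The anisotropy parameter $\sigma>0$ is any real number. The symbol is complex-valued, and either has order $1+\sigma$ or has any larger exact order. There are three conditions: the order is at most $1+\sigma$, the real part is asymptotically homogeneous, and the integrals of the imaginary part along the Hamilton flow grow at most logarithmically. When they hold, the wave front set follows the flow of the principal symbol for all times. For time-dependent Hamiltonians whose principal symbol is only $C^1$, we show that singularities of each Sobolev order propagate along integral curves, and that they can branch.
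\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the phase space singularities of solutions to the Cauchy problem
\begin{equation}\label{eq:CP}
\left\{
\begin{array}{rl}
\partial_t u(t,x)+i a^w(x,D_x)u(t,x)&=0,\qquad x\in\rr d,\\
u(0,\cdot)&=u_0\in\cS'(\rr d),
\end{array}
\right.
\end{equation}
in both time directions. The question is for which Weyl symbols $a$ the singularities of the solution $\cK_tu_0=u(t,\cdot)$ can be recovered from those of $u_0$.

Singularities are measured by the anisotropic Gabor wave front set $\WF(u)$ of Rodino and Wahlberg \cite{RW1}, which has its origins in \cite{Hormander2,Zhu}. It depends on a parameter $\sigma>0$, through the dilations and the weight
\[
\Lambda_\lambda(x,\xi)=(\lambda x,\lambda^\sigma\xi),\quad\lambda>0,
\qquad
\theta(x,\xi)=1+|x|+|\xi|^{\frac1\sigma}.
\]
It consists of the orbits of $\Lambda_\lambda$ near which the short-time Fourier transform of $u$ fails to decay rapidly. The matching symbol class $G^{m,\sigma}$ is defined by the estimates
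\begin{equation}\label{eq:G}
|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\theta^{m-|\alpha|-\sigma|\beta|}.
\end{equation}

Cappiello, Rodino and Wahlberg \cite[Theorem~8.3]{CRW1} proved that
\begin{equation}\label{eq:law}
\WF(\cK_tu_0)=\chi_t\WF(u_0),\qquad u_0\in\cS'(\rr d),
\end{equation}
for $t$ in an interval around zero. Here $\chi_t$ is the Hamilton flow of a real-valued function $a_0\in C^\infty(\rr{2d}\setminus0)$ such that
\begin{equation}\label{eq:hom}
a_0(\Lambda_\lambda z)=\lambda^{1+\sigma}a_0(z),\qquad z\neq0,\quad\lambda>0.
\end{equation}
They assume that $\sigma$ is rational and that, away from the origin, $a-a_0$ is a symbol of order $-(1+\sigma)$.

Our main result, Theorem \ref{thm:main}, replaces these assumptions by conditions that are necessary and sufficient. Let $\sigma>0$ be real, let $a\in G^{1+\sigma,\sigma}$ be arbitrary, and let $\Phi_t$ be the Hamilton flow of $\re a$. We prove that \eqref{eq:CP} is well posed in $\cS(\rr d)$ if and only if
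\begin{equation}\tag{M}\label{eq:M}
\sup_{|t|\leqs1}\left|\int_0^t\im a(\Phi_sz)\dd s\right|\lesssim\log(1+\theta(z)),\qquad z\in\rr{2d}.
\end{equation}
In that case $\WF(\cK_tu_0)$ is determined by $t$ and $\WF(u_0)$, by any rule at all, if and only if
\begin{equation}\tag{H}\label{eq:H}
\re a(z)=a_0(z)+o\big(\theta(z)^{1+\sigma}\big),\qquad|z|\to\infty,
\end{equation}
for some function $a_0$ that satisfies \eqref{eq:hom}. This function is automatically smooth outside the origin, and the rule is \eqref{eq:law}, for all $t\in\ro$.

The theorem also treats higher orders. If $a\in G^{m,\sigma}$ with $m>1+\sigma$, and the order is exact in the sense that $a\neq o(\theta^m)$, then no rule of propagation exists. In particular we get a complete answer for all differential operators with polynomial coefficients. Symbols outside $G^{1+\sigma,\sigma}$ that have no exact order are not classified, and Example \ref{ex:exact} shows that the negative result does not extend to them.

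Our second result concerns Hamiltonians such as $c_1|x|^{1+\sigma}+c_2|\xi|^{1+1/\sigma}$. They satisfy \eqref{eq:hom}, but for $\sigma\neq1$ they are not smooth outside the origin, and they are left untreated in \cite[Example~9.2]{CRW1}. Replacing $|\cdot|$ by $\eabs\cdot$ gives an operator on $\cS(\rr d)$, but the symbol remains outside $G^{1+\sigma,\sigma}$. Theorem \ref{thm:rough} covers these regularized symbols, and more generally time-dependent Hamiltonians with a $C^1$ principal symbol. It says that singularities of each fixed Sobolev order travel along integral curves of the Hamilton field. When the curves are unique, as they are for the model above, we get \eqref{eq:law}. Otherwise singularities can branch (Example \ref{ex:branch}).

The closest work after \cite{CRW1} is \cite{CRW2,RW2}, where $\sigma$ is again rational. In \cite[Theorem~1.4]{CRW2} subcritical powers of anharmonic oscillator symbols are shown to leave $\WF$ invariant. For supercritical powers that paper gives evidence that $\WF$ is unsuitable, and Theorem \ref{thm:main} proves this. In \cite{RW2} the results of \cite{CRW1,CRW2} are generalized to filters of singularities, which also accommodate some supercritical powers when $d=1$. Earlier sufficient conditions include \cite{Wahlberg,Zhu} for symbols that depend only on $\xi$, and \cite{CNR,NR} for $\sigma=1$. A classical counterpart of the necessity of \eqref{eq:H} is \cite[Proposition~6.4]{CRW1}, which derives \eqref{eq:hom} from the assumption that the flow commutes with $\Lambda_\lambda$. Fractional Schr\"odinger equations with potentials of subcritical growth are studied in \cite{KMS}, in terms of the usual wave front set.

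Several of our tools are adapted from other settings. Condition \eqref{eq:M} is a phase space version of the conditions of Mizohata and Ichinose \cite{Ichinose,Mizohata}, and its necessity is proved in their manner, by means of growing approximate solutions. Wave packet parametrices under a related condition appear in \cite{MMT}. The energy method for Theorem \ref{thm:rough} follows \cite[Section~23.1]{Hormander1}, with weights of variable order in the spirit of \cite{Unterberger}. The passage from a local estimate to possibly non-unique integral curves goes back to Melrose and Sj\"ostrand. See \cite{HUV,GW,Rozendaal,Taylor} for results of this kind for local and semiclassical wave front sets.

Sections \ref{sec:prelim} and \ref{sec:calculus} fix notation and recall the calculus. Section \ref{sec:flows} deals with Hamilton flows at large scales. In Section \ref{sec:solutions} we construct wave packets and characterize well-posedness. The main result is proved in Section \ref{sec:propagation}, non-smooth principal symbols are treated in Section \ref{sec:rough}, and Section \ref{sec:examples} gives examples.

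\section{Preliminaries}\label{sec:prelim}

Throughout, $\sigma>0$ is a fixed real number and
\[
\nu=\min(1,\sigma),\qquad\delta=\nu/2.
\]
Points of phase space are written $z=(x,\xi)\in\rr{2d}$. We denote by $\Sph$ the unit sphere in $\rr{2d}$, by $\rB_r$ the ball of radius $r$ around the origin, and we put $\eabs z=(1+|z|^2)^{1/2}$. The constants implicit in $\lesssim$ and $\asymp$ may depend on orders of derivatives and on parameters such as $N$, $s$ and $\ep$. With $\J(x,\xi)=(\xi,-x)$, the Hamilton field of a real function $q$ is $H_q=\J\nabla q$. It acts as the derivation $\eabs{\nabla_\xi q,\nabla_x}-\eabs{\nabla_xq,\nabla_\xi}$.

Each $z\neq0$ has a unique representation $z=\Lambda_{\rho(z)}\varpi(z)$ with $\rho(z)>0$ and $\varpi(z)\in\Sph$. The functions $\rho$ and $\varpi$ are smooth, and $\theta\asymp1+\rho$. We write $[z]=\{\Lambda_\lambda z:\lambda>0\}$ and call this set a ray. We also fix a smooth function $w\geqs2$ of $\rho$, constant near the origin, such that $w=\rho$ when $\rho\geqs3$. Then $w\asymp\theta$ and $w^s\in G^{s,\sigma}$ for $s\in\ro$.

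The metric
\[
\ds(z,z')=|\varpi(z)-\varpi(z')|+|\log\rho(z)-\log\rho(z')|
\]
on $\rr{2d}\setminus0$ is dilation invariant, and it is equivalent to the Euclidean metric on compact sets. For each $\ep>0$ we have
\begin{equation}\label{eq:separation}
\ds(z,z')\geqs\ep\quad\Longrightarrow\quad\eabs{z-z'}\gtrsim(\theta(z)+\theta(z'))^\nu.
\end{equation}
To see this, rescale by $\lambda=\max(\rho(z),\rho(z'))$ and use $|\Lambda_\lambda y|\geqs\lambda^\nu|y|$ for $\lambda\geqs1$.

Let $\fy(y)=\pi^{-d/4}e^{-|y|^2/2}$ and $\fy_z(y)=e^{i\eabs{y,\xi}}\fy(y-x)$. The short-time Fourier transform of $u\in\cS'=\cS'(\rr d)$ and its inversion formula are
\begin{equation}\label{eq:STFT}
V_\fy u(z)=(2\pi)^{-\frac d2}(u,\fy_z),\qquad u=(2\pi)^{-\frac d2}\int V_\fy u(z)\fy_z\dd z.
\end{equation}
The Shubin--Sobolev space $M_s$ has the norm $\|u\|_s=\|w^sV_\fy u\|_{L^2}$. We have $M_0=L^2$, $\bigcup_sM_s=\cS'$, and $\bigcap_sM_s=\cS$ with its usual topology \cite{CRW1,Grochenig}. From $|(\fy_z,\fy_{z'})|=e^{-|z-z'|^2/4}$ we get $\|\fy_z\|_s\lesssim\theta(z)^s$ and $|V_\fy u|\lesssim\|u\|_s\theta^{-s}$. The space $\cS'$ carries the weak$^*$ topology.

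\begin{defn}\label{def:WF}
For $\Gamma\subseteq\rr{2d}$ let $\Gamma_\ep=\{z\neq0:\ds(z,\Gamma\setminus0)<\ep\}$. We call $u\in\cS'$ \emph{regular on} $\Gamma$ if there is $\ep>0$ such that $\theta^NV_\fy u$ is bounded on $\Gamma_\ep$ for all $N$. A point $z\neq0$ lies outside $\WF(u)$ if $u$ is regular on $[z]$. For $s\in\ro$ it lies outside $\WFs(u)$ if $w^sV_\fy u\in L^2([z]_\ep)$ for some $\ep>0$. For $s=\infty$ we put $\WFs=\WF$.
\end{defn}

The set $\WF(u)$ is that of \cite{CRW1,RW1}, and it is empty exactly when $u\in\cS$. By \eqref{eq:separation} and $|V_\fy u|\lesssim|V_\fy u|*|V_\fy\fy|$, we have $z\notin\WF(u)$ if $w^sV_\fy u\in L^2([z]_\ep)$ for one $\ep$ and all $s$. Regularity on $\Gamma$ is not affected if $\Gamma$ is changed within a bounded set.

A family of functions $f_j\in\cS$, with any index set, is said to be \emph{concentrated at} the points $z_j\neq0$ if $\|f_j\|_0\lesssim\theta(z_j)^L$ for some $L\geqs0$, and for all $\ep,N>0$
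\[
|V_\fy f_j(z)|\lesssim(\theta(z)+\theta(z_j))^{-N}\quad\text{when}\quad\ds(z,z_j)\geqs\ep.
\]
This property survives multiplication of $f_j$ by constants of polynomial size in $\theta(z_j)$. By \eqref{eq:separation} it holds for $f_j=\fy_{z_j}$.

\begin{lem}\label{lem:sums}
Suppose that $\rho(z_{j+1})/\rho(z_j)\to\infty$ and that $(f_j)_{j\geqs1}$ is concentrated at $(z_j)_{j\geqs1}$. Then $u=\sum_jf_j$ converges in $\cS'$, and $\WF(u)\cap\Sph$ is contained in the set of limit points of the sequence $\varpi(z_j)$. Equality holds if $f_j=\fy_{z_j}$.
\end{lem}

\begin{proof}
For each $z$ only a bounded number of indices satisfy $\ds(z,z_j)<1$. Hence $\sum_j|V_\fy f_j|\lesssim\theta^L$, which gives convergence. If $\omega\in\Sph$ is not a limit point, then for some $\ep>0$ and all large $j$ we have $\ds(z,z_j)\geqs\ep$ for $z\in[\omega]_\ep$. Summing the decay estimates shows that $u$ is regular on $[\omega]$. If $f_j=\fy_{z_j}$, the same estimates give $|V_\fy u(z_j)|\to(2\pi)^{-d/2}$, so every limit point belongs to $\WF(u)$.
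\end{proof}

\begin{rem}
It follows that every closed dilation invariant subset of $\rr{2d}\setminus0$ equals $\WF(u)$ for some $u$. This answers a question in \cite[Remark~5.6]{CRW1}. The case $\sigma=1$ is \cite[Theorem~6.1]{SW}, and the use of lacunary sums for this purpose is classical.
\end{rem}

\section{Symbol classes and Weyl calculus}\label{sec:calculus}

An order function is a positive continuous function $\mu$ with $\mu(z)\leqs C\mu(z')\eabs{z-z'}^C$. The class $S(\mu)$ consists of the smooth functions all of whose derivatives, including that of order zero, are $O(\mu)$. We write $S^m=S(\theta^m)$, so that $G^{m,\sigma}\subseteq S^m$, and $F^w=F^w(x,D)$.

The Weyl product is continuous $S(\mu_1)\times S(\mu_2)\to S(\mu_1\mu_2)$, and
\begin{equation}\label{eq:product}
\begin{aligned}
f\#g&=\sum_{k<N}Q_k(f,g)+R_N(f,g),\\
Q_k(f,g)&=(2i)^{-k}\sum_{|\alpha+\beta|=k}\frac{(-1)^{|\beta|}}{\alpha!\beta!}\,\partial_x^\beta\partial_\xi^\alpha f\;\partial_x^\alpha\partial_\xi^\beta g.
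\end{aligned}
\end{equation}
The remainder $R_N(f,g)$ is a sum over $|\alpha+\beta|=N$ of bilinear expressions in the pair $(\partial_x^\beta\partial_\xi^\alpha f,\partial_x^\alpha\partial_\xi^\beta g)$. Each expression is continuous $S(\mu_1)\times S(\mu_2)\to S(\mu_1\mu_2)$ for all order functions $\mu_1,\mu_2$. This is Taylor's formula, with integral remainder, in the parameter $h\in[0,1]$ of the semiclassical Weyl product, which is continuous uniformly in $h$ \cite[Theorems~4.17 and~4.18]{Zworski}. Note that $iQ_1(p,f)-iQ_1(f,p)=H_pf$.

Put $\Psi(z)=\pi^{-d}e^{-|z|^2}$. The Wigner distributions of Gaussians give the standard identities
\begin{gather}
|(F^w\fy_z,\fy_{z'})|=\left|\int F(y)\,\Psi\Big(y-\frac{z+z'}2\Big)e^{i\eabs{\J(z-z'),y}}\dd y\right|,\label{eq:wigner}\\
(F^w\fy_z,\fy_z)=F*\Psi(z),\qquad((F*\Psi)^wu,u)=\int F|V_\fy u|^2\dd z,\quad u\in\cS.\label{eq:wick}
\end{gather}

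\begin{lem}\label{lem:matrix}
If $F\in S(\mu)$ then for all $N$
\begin{equation}\label{eq:matrix}
|(F^w\fy_z,\fy_{z'})|\lesssim\mu(z)\eabs{z-z'}^{-N}\eabs{\dist(z,\supp F)}^{-N},
\end{equation}
and
\begin{equation}\label{eq:form}
|(F^wu,u)|\lesssim\int\mu|V_\fy u|^2\dd z,\qquad u\in\cS.
\end{equation}
If $F\in S^m$ then $F^w:M_{s+m}\to M_s$ is bounded. In each case the constant is at most a seminorm of $F$.
\end{lem}

\begin{proof}
Integration by parts in \eqref{eq:wigner} gives \eqref{eq:matrix} with $(z+z')/2$ in place of $z$ in the first and last factors. Moving this point to $z$ costs a power of $\eabs{z-z'}$. The other claims follow from \eqref{eq:matrix}, \eqref{eq:STFT} and Schur's test.
\end{proof}

We will also use the interpolation inequality
\begin{equation}\label{eq:LK}
\|f\|_{C^k}\lesssim\|f\|_{C^0}^{1-k/l}\|f\|_{C^l}^{k/l},\qquad0\leqs k\leqs l,
\end{equation}
on balls of fixed radius. Applied to $b\circ\Lambda_\lambda$ near $\Sph$, with $l$ large, it yields
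\begin{equation}\label{eq:interpolation}
b\in G^{m,\sigma},\quad|b|\lesssim\theta^n\quad\Longrightarrow\quad b\in G^{n+\ep,\sigma}\quad\text{for all }\ep>0.
\end{equation}

\section{Anisotropic Hamiltonians and their flows at large scales}\label{sec:flows}

In Sections \ref{sec:flows}--\ref{sec:propagation} we assume
\[
a=p+ib\in G^{m,\sigma},\qquad p,b\ \text{real-valued},\qquad\kappa:=m-1-\sigma\geqs0.
\]
The rescaled symbols $p_\lambda=\lambda^{-m}p\circ\Lambda_\lambda$, $\lambda\geqs1$, form a bounded, hence relatively compact, subset of $C^\infty(\rr{2d}\setminus0)$. The flow $\Phi_t$ of $H_p$ satisfies
\begin{equation}\label{eq:scaling}
\Lambda_\lambda^{-1}\Phi_t\Lambda_\lambda=\exp(t\lambda^\kappa H_{p_\lambda}).
\end{equation}
We fix $T_0\in(0,1]$ so small that the maps $\exp(sH_{p_\lambda})$, $|s|\leqs T_0$, $\lambda\geqs1$, are defined on $\{\frac14\leqs|y|\leqs4\}$ and move its points by at most $\frac18$. Their derivatives of each order are then uniformly bounded there. We are free to decrease $T_0$.

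A \emph{limit symbol} is a limit in $C^\infty(\rr{2d}\setminus0)$ of a sequence $p_{\lambda_j}$ with $\lambda_j\to\infty$. After passing to a subsequence we always assume $\lambda_{j+1}/\lambda_j\to\infty$. Every limit symbol $q$ satisfies $|q|\lesssim\rho^m$. The next lemma shows that a limit symbol is determined by the way it moves directions.

\begin{lem}\label{lem:rigidity}
Let $q\in C^1(\rr{2d}\setminus0)$ be real-valued and tend to zero at the origin. If $H_q\varpi=0$ everywhere, then $q=0$.
\end{lem}

\begin{proof}
The generator $\cE(x,\xi)=(x,\sigma\xi)$ of the dilations spans the kernel of the differential of $\varpi$. Thus $\J\nabla q=c\,\cE$ for a scalar function $c$, and
\[
\eabs{\nabla q,\cE}=\eabs{\J\nabla q,\J\cE}=c\eabs{\cE,\J\cE}=0.
\]
So $q$ is constant on each ray, and the constant is zero.
\end{proof}

Next we turn to the imaginary part. For $n\in\ro$ put
\[
g(t,z)=\int_0^tb(\Phi_sz)\dd s,\qquad\ell_n(\lambda)=\min\big(T_0\lambda^{-\kappa},\lambda^{\delta-n}\big).
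\]
We say that $(\mathrm M_n)$ holds if there is $L\geqs0$ such that
\[
g(t,z)\leqs L\log\rho(z)\quad\text{when}\quad|t|\leqs\ell_n(\rho(z))\quad\text{and $\rho(z)$ is large}.
\]

\begin{lem}\label{lem:bootstrap}
Suppose that $(\mathrm M_n)$ holds for every $n$ such that $b\in G^{n,\sigma}$. Then $b\in G^{\kappa+\delta,\sigma}$.
\end{lem}

\begin{proof}
Let $b\in G^{n,\sigma}$ with $n>\kappa+\delta$, and let $\lambda=\rho(z)$ be large. Then $\ell_n(\lambda)=\lambda^{\delta-n}$, and for $|t|\leqs\ell_n(\lambda)$
\[
|\partial_t^2g(t,z)|=|H_pb(\Phi_tz)|\lesssim\lambda^{n+\kappa}\leqs\lambda^{2n-\delta}.
\]
Taylor's formula with $t=\pm\lambda^{\delta/2-n}$ gives $\lambda^{\delta/2-n}|b(z)|\leqs L\log\lambda+C$. Hence $|b|\lesssim\theta^{n-\delta/3}$, and $b\in G^{n-\delta/4,\sigma}$ by \eqref{eq:interpolation}. Starting from $n=m$, we reach the claim in finitely many steps.
\end{proof}

Suppose now that $m=1+\sigma$. Then $|H_pw|\lesssim w$, so $\Phi_t$ is defined for all $t$, and $\theta\circ\Phi_t\asymp\theta$ for bounded $t$. We have
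\[
g(t+s,z)=g(s,z)+g(t,\Phi_sz),\qquad-g(t,z)=g(-t,\Phi_tz).
\]
Since $\ell_\delta=T_0$, these identities show that \eqref{eq:M} is equivalent to $(\mathrm M_\delta)$. Clearly \eqref{eq:M} implies $(\mathrm M_n)$ for all $n$.

Still for $m=1+\sigma$, condition \eqref{eq:H} holds if and only if there is just one limit symbol. Indeed, in the latter case $p_\lambda$ converges in $C^\infty(\rr{2d}\setminus0)$, and the limit $a_0$ satisfies \eqref{eq:hom} because $p_{\lambda\mu}=\mu^{-m}p_\lambda\circ\Lambda_\mu$. The converse is immediate. By homogeneity $|H_{a_0}\rho|\lesssim\rho$. So the flow $\chi_t$ of $a_0$ is defined on $\rr{2d}\setminus0$ for all $t\in\ro$, and it commutes with dilations. From \eqref{eq:scaling} and $p_\lambda\to a_0$ we obtain
\begin{equation}\label{eq:flowlimit}
\ds(\Phi_tz,\chi_tz)\to0\quad\text{as}\quad|z|\to\infty,\qquad|t|\leqs T_0.
\end{equation}

\section{Wave packets and solutions to Schr\"odinger type equations}\label{sec:solutions}

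The following construction gives both the necessity and the sufficiency of \eqref{eq:M}. It works for as long as the amplification $e^{g}$ stays of polynomial size.

\begin{prop}\label{prop:packets}
Let $b\in G^{n,\sigma}$ and $L\geqs0$. Let $\lambda=\rho(z)\geqs1$, and let $I\subseteq[-\ell_n(\lambda),\ell_n(\lambda)]$ be an interval containing zero on which $g(t,z)\leqs L\log\lambda$. Then there are operators $P_{z,t}:L^2\to\cS$, smooth in $t\in I$ and measurable in $z$, such that for all $s\in\ro$ and $N\geqs0$
\begin{gather}
\|P_{z,0}\fy_z-\fy_z\|_N\lesssim\lambda^{-N},\label{eq:P1}\\
\|P_{z,0}f\|_s\lesssim\lambda^s\|f\|_0,\qquad\|P_{z,t}f\|_s\lesssim\lambda^{s+L}\|f\|_0,\label{eq:P2}\\
\|(\partial_t+ia^w)P_{z,t}f\|_N\lesssim\lambda^{-N}\|f\|_0,\label{eq:P3}\\
\|P_{z,t}\|_{L^2\to L^2}\geqs e^{g(t,z)}-C\lambda^{L-\delta}.\label{eq:P4}
\end{gather}
The functions $P_{z,t}\fy_z$ are concentrated at the points $\Phi_tz$. All constants are independent of $z$, $I$ and $t$.
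\end{prop}

\begin{proof}
Write $\ell=\ell_n(\lambda)$. By the rescaled variable we mean $y=\Lambda_\lambda^{-1}z'$, where $z'$ is the variable of the symbols. Take real functions $c\in C_c^\infty(\rB_{1/2})$ and $\zeta\in C_c^\infty(\rr{2d})$ with $c=1$ on $\rB_{1/4}$ and $\zeta=1$ on $\rB_2$. Set
\[
c_z(z')=c\big(\lambda^\delta\Lambda_\lambda^{-1}(z'-z)\big),\qquad\Omega_t=\Phi_t(\supp c_z),\qquad\wt p=(\zeta\circ\Lambda_\lambda^{-1})\,p.
\]
In the rescaled variable, $\Omega_t$ lies in $\{\frac38\leqs|y|\leqs\frac{13}8\}$ and has diameter $O(\lambda^{-\delta})$. The symbols $\wt p$ are bounded in $S^m$ and equal $p$ near $\Omega_t$. Since $\wt p\in C_c^\infty$ is real, $U_t=\exp(-it\wt p^{\,w})$ is a unitary group with bounded generator.

We look for $P_{z,t}=h_t^wU_t$ with $h_0=c_z$ and $\supp h_t\subseteq\Omega_t$. Then
\begin{equation}\label{eq:r}
(\partial_t+ia^w)P_{z,t}=r^wU_t,\qquad r=\partial_th+i(a\#h-h\#\wt p).
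\end{equation}

\emph{The transport equations.} Let $\cA$ be the class of families of symbols $f$, indexed by $z$, $I$ and $t$, that are supported in $\Omega_t$ and satisfy
\[
|\partial_x^\alpha\partial_\xi^\beta f|\lesssim\lambda^{(\delta-1)|\alpha|+(\delta-\sigma)|\beta|}.
\]
Equivalently, each rescaled derivative costs a factor $\lambda^\delta$. By \eqref{eq:scaling} these estimates are preserved under transport by the flow. Since $\theta\asymp\lambda$ on $\Omega_t$ and $\nu-\delta=\delta$,
\begin{equation}\label{eq:AinS}
f\in\cA\quad\Longrightarrow\quad\partial^\gamma f=O(\lambda^{s-\delta|\gamma|})\ \text{in }S^{-s},\qquad s\in\ro.
\end{equation}

The function $\wt g(t,\cdot)=\int_0^tb\circ\Phi_{s-t}\dd s$ satisfies $(\partial_t+H_p)\wt g=b$ and $\wt g(t,\Phi_tz)=g(t,z)$. All its rescaled derivatives are $O(\ell\lambda^n)=O(\lambda^\delta)$. Consequently $\wt g\leqs L\log\lambda+C$ on $\Omega_t$, and
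\[
e^{\wt g}\cA\subseteq\lambda^L\cA,\qquad
e^{-\wt g}\partial_x^\alpha\partial_\xi^\beta(e^{\wt g}\cA)\subseteq\lambda^{(\delta-1)|\alpha|+(\delta-\sigma)|\beta|}\cA.
\]
For $k\geqs1$ define the differential operators
\[
\cL_kf=e^{-\wt g}\Big(iQ_{k+1}(p,e^{\wt g}f)-iQ_{k+1}(e^{\wt g}f,p)-Q_k(b,e^{\wt g}f)\Big).
\]
If $f\in\cA$, the first two terms lie in $\lambda^{m-(1+\sigma-\delta)(k+1)}\cA$ and the third in $\lambda^{n-(1+\sigma-\delta)k}\cA$. The definition of $\ell$ and the inequality $2\delta\leqs\sigma$ therefore give
\begin{equation}\label{eq:gain}
\ell\,\cL_k\cA\subseteq\lambda^{\delta-(1+\sigma-\delta)k}\cA\subseteq\lambda^{-k}\cA.
\end{equation}

Put $f_0=c_z\circ\Phi_{-t}$, and for $j\geqs1$ solve
\begin{equation}\label{eq:transport}
(\partial_t+H_p)f_j=-\sum_{k=1}^j\cL_kf_{j-k},\qquad f_j|_{t=0}=0,
\end{equation}
by integration along the flow. By \eqref{eq:gain} and induction, both $f_j$ and $\ell(\partial_t+H_p)f_j$ belong to $\lambda^{-j}\cA$. As in Borel's lemma, let $f_*=\sum_{j\leqs j(\lambda)}f_j$, where $j(\lambda)$ increases to infinity sufficiently slowly. Then for each $J$ the difference $f_*-\sum_{j<J}f_j$ and its image under $\ell(\partial_t+H_p)$ belong to $\lambda^{-J}\cA$. We define $h=e^{\wt g}f_*\in\lambda^L\cA$.

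\emph{The estimates.} For every $J\geqs1$, \eqref{eq:product} and \eqref{eq:r} give
\[
r=e^{\wt g}\Big((\partial_t+H_p)f_*+\sum_{k=1}^{J-1}\cL_kf_*\Big)+iR_{J+1}(p,h)-iR_{J+1}(h,\wt p)-R_J(b,h).
\]
The first term lies in $\ell^{-1}\lambda^{L-J}\cA$, by \eqref{eq:gain} and \eqref{eq:transport}. The remainders are $O(\lambda^{L+m+N-\delta J})$ in $S^{-N}$, by \eqref{eq:AinS} with $s=m+N$. As $J$ is arbitrary and $\ell^{-1}$ is polynomially bounded, $r=O(\lambda^{-N})$ in $S^{-N}$ for all $N$. Lemma \ref{lem:matrix} now yields \eqref{eq:P3}. The same lemma and \eqref{eq:AinS} yield \eqref{eq:P2}.

The symbols $1-c_z$ are bounded in $S^0$ and vanish within distance $\lambda^\delta/4$ of $z$, so \eqref{eq:P1} follows from \eqref{eq:matrix}. By \eqref{eq:wick},
\[
\|P_{z,t}\|_{L^2\to L^2}=\|h_t^w\|_{L^2\to L^2}\geqs|h_t*\Psi(\Phi_tz)|\geqs|h_t(\Phi_tz)|-C\sup|\nabla h_t|.
\]
This gives \eqref{eq:P4}, because $h_t(\Phi_tz)=e^{g(t,z)}(1+O(\lambda^{-1}))$ and $|\nabla h_t|\lesssim\lambda^{L-\delta}$. Finally \eqref{eq:matrix} gives
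\[
|V_\fy P_{z,t}\fy_z(z')|\lesssim\|\overline h_t^{\,w}\fy_{z'}\|_0\lesssim\lambda^L\eabs{\dist(z',\Omega_t)}^{-N}.
\]
Since $\Omega_t$ contains $\Phi_tz$ and has $\ds$-diameter $O(\lambda^{-\delta})$, concentration follows from \eqref{eq:separation}.
\end{proof}

\begin{defn}\label{def:wellposed}
The problem \eqref{eq:CP} is \emph{well posed} if, for some $T>0$ and every $u_0\in\cS$, it has exactly one solution in $C^1([-T,T],\cS)$.
\end{defn}

In this case the open mapping theorem shows that the solution operators $\cK_t$, $|t|\leqs T$, are equicontinuous on $\cS$. In particular there is $N_0\geqs0$ such that
\begin{equation}\label{eq:apriori}
\|\cK_tf\|_0\lesssim\|f\|_{N_0},\qquad|t|\leqs T.
\end{equation}
By uniqueness $\cK_t$ commutes with $a^w$. If $v$ is a $C^1$ function with values in $\cS$, differentiation of $s\mapsto\cK_{t-s}v(s)$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
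v(t)=\cK_tv(0)+\int_0^t\cK_{t-s}(\partial_s+ia^w)v(s)\dd s.
\end{equation}
It implies $\cK_t\cK_s=\cK_{t+s}$ when $|s|,|t|,|s+t|\leqs T$. We assume from now on that $T_0\leqs T$.

\begin{prop}\label{prop:necessary}
Suppose that \eqref{eq:CP} is well posed. Then $b\in G^{\kappa+\delta,\sigma}$ and $(\mathrm M_{\kappa+\delta})$ holds. The functions $\cK_t\fy_z$, where $\rho(z)$ is large and $|t|\leqs T_0\rho(z)^{-\kappa}$, are concentrated at the points $\Phi_tz$.
\end{prop}

\begin{proof}
Let $b\in G^{n,\sigma}$ and suppose that $(\mathrm M_n)$ fails. Put $L=N_0+1$. There are points $z$ with $\lambda=\rho(z)$ arbitrarily large for which the equation $g(t,z)=L\log\lambda$ has a solution with $|t|\leqs\ell_n(\lambda)$. Let $t_z$ be a solution of least modulus, and apply Proposition \ref{prop:packets} on the interval between $0$ and $t_z$. From \eqref{eq:duhamel}, \eqref{eq:apriori}, \eqref{eq:P2} and \eqref{eq:P3} we get $\|P_{z,t_z}\|_{L^2\to L^2}\lesssim\lambda^{N_0}$. By \eqref{eq:P4} this norm is at least $\lambda^{N_0+1}(1-C\lambda^{-\delta})$, which is a contradiction.

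The first two claims now follow from Lemma \ref{lem:bootstrap}. Hence Proposition \ref{prop:packets} applies with $n=\kappa+\delta$ on the whole interval $|t|\leqs\ell_n(\lambda)=T_0\lambda^{-\kappa}$. By \eqref{eq:duhamel}, \eqref{eq:P1}, \eqref{eq:P3} and equicontinuity, $\|\cK_t\fy_z-P_{z,t}\fy_z\|_N\lesssim\lambda^{-N}$ for all $N$. This proves the last claim.
\end{proof}

\begin{thm}\label{thm:wellposed}
Let $\sigma>0$ and $a\in G^{1+\sigma,\sigma}$. Then \eqref{eq:CP} is well posed if and only if \eqref{eq:M} holds. In that case it has a unique solution in $C^1(\ro,\cS')$ for each $u_0\in\cS'$, and $(\cK_t)_{t\in\ro}$ is a group of continuous operators on $\cS$ and on $\cS'$.
\end{thm}

\begin{proof}
Necessity is contained in Proposition \ref{prop:necessary}, since $\kappa=0$. Assume \eqref{eq:M}. Then $b\in G^{\delta,\sigma}$ by Lemma \ref{lem:bootstrap}. So Proposition \ref{prop:packets} applies with $n=\delta$ and $I=[-T_0,T_0]$, for some $L$ and all $z$ outside a ball. Put
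\[
v_z(t)=\fy_z+(P_{z,t}-P_{z,0})\fy_z
\]
for such $z$, and $v_z(t)=\fy_z$ for $z$ in the ball. Then $v_z(0)=\fy_z$ and
\[
\|v_z(t)\|_s\lesssim\theta(z)^{s+L},\qquad\|(\partial_t+ia^w)v_z(t)\|_N\lesssim\theta(z)^{-N}
\]
for all $s$ and $N$. It follows that $\|\partial_tv_z(t)\|_s\lesssim\theta(z)^{s+L+1+\sigma}$. Define
\[
E_tu=(2\pi)^{-\frac d2}\int V_\fy u(z)\,v_z(t)\dd z.
\]
The operator $E_0$ is the identity, and there is $L'$ such that $E_t:M_{s+L'}\to M_s$ is bounded and $C^1$ in $t$ for all $s$. Moreover $Y_t=(\partial_t+ia^w)E_t$ is bounded $M_{-N}\to M_N$, and continuous in $t$, for all $N\geqs0$.

The Neumann series for the Volterra equation $Z_t+Y_t+\int_0^tY_{t-s}Z_s\dd s=0$ converges in each of these operator norms, its $k$th term being $O(C^k/k!)$. Thus
\[
\cK_t=E_t+\int_0^tE_{t-s}Z_s\dd s
\]
solves \eqref{eq:CP} for $|t|\leqs T_0$, and it is continuous on $\cS$ and on $\cS'$.

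The symbol $\overline a$ also satisfies \eqref{eq:M}. Hence $\partial_tv+i\overline a^wv=0$ has local solutions in $\cS$ with any prescribed value at any prescribed time. If $u$ solves \eqref{eq:CP} in $\cS'$, then $(u(t),v(t))$ is constant. This gives uniqueness. Iteration gives global existence and the group law.
\end{proof}

\section{Propagation of anisotropic Gabor wave front sets}\label{sec:propagation}

We begin with a result for arbitrary subsets of phase space, which needs no homogeneity. Statements of this type appear in \cite{CNR} for $\sigma=1$ and in \cite{RW2} for rational $\sigma$.

\begin{prop}\label{prop:nonconic}
Let $a\in G^{1+\sigma,\sigma}$ satisfy \eqref{eq:M}, and let $t\in\ro$ and $\Gamma\subseteq\rr{2d}$. Then $u\in\cS'$ is regular on $\Gamma$ if and only if $\cK_tu$ is regular on $\Phi_t\Gamma$.
\end{prop}

\begin{proof}
By the group laws it suffices to prove one implication for $|t|\leqs T_0$. We may assume that $\Gamma$ lies outside a large ball $\rB_R$. Suppose that $V_\fy u$ decays rapidly on $\Gamma_\ep$, and let $\Omega$ be the complement of $\Gamma_\ep\cup\rB_R$. The part of the integral \eqref{eq:STFT} taken over $\Gamma_\ep\cup\rB_R$ belongs to $\cS$. So, up to a rapidly decaying function,
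\[
V_\fy\cK_tu(z')=(2\pi)^{-\frac d2}\int_\Omega V_\fy u(z)\,V_\fy\cK_t\fy_z(z')\dd z.
\]
By \eqref{eq:scaling}, $\Phi_{-t}$ is uniformly continuous for $\ds$ outside a ball. Hence there is $\ep'>0$ such that $\ds(\Phi_tz,\Phi_t\Gamma)\geqs2\ep'$ for all $z\in\Omega$. If $z'\in(\Phi_t\Gamma)_{\ep'}$, Proposition \ref{prop:necessary} shows that the integrand is $O((\theta(z)+\theta(z'))^{-N})$ for all $N$.
\end{proof}

For the converse results we assume as little as possible about how singularities move.

\begin{defn}\label{def:law}
The problem \eqref{eq:CP} \emph{has a propagation law} if it is well posed and, for some $T>0$ and all $|t|\leqs T$, the operator $\cK_t$ has a continuous extension to $\cS'$ such that
\[
\WF(u)=\WF(v)\quad\Longrightarrow\quad\WF(\cK_tu)=\WF(\cK_tv),\qquad u,v\in\cS'.
\]
\end{defn}

\begin{lem}\label{lem:pointmap}
If \eqref{eq:CP} has a propagation law, then for each $|t|\leqs T$ there is a bijection $F_t$ of $\Sph$ such that $\WF(u)\subseteq[\omega]$ implies $\WF(\cK_tu)\subseteq[F_t\omega]$.
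\end{lem}

\begin{proof}
Suppose $\WF(u)\subseteq\WF(v)$. A given point of $\WF(v)$ lies outside $\WF(v+cu)$ for at most one number $c$. Using a countable dense subset of $\WF(v)$, we find $c\neq0$ such that $\WF(v+cu)=\WF(v)$. Since $c\cK_tu=\cK_t(v+cu)-\cK_tv$, we get $\WF(\cK_tu)\subseteq\WF(\cK_tv)$.

The same holds for $\cK_{-t}=\cK_t^{-1}$. So $\cK_t$ induces an automorphism of the family of wave front sets, ordered by inclusion. It permutes the minimal nonempty members, which by Lemma \ref{lem:sums} are the rays.
\end{proof}

Above the order $1+\sigma$, wave packets of high energy change direction in arbitrarily short times. The maps $F_t$ are not assumed to depend continuously on $t$, so we exploit this by averaging in time.

\begin{prop}\label{prop:supercritical}
Let $a\in G^{m,\sigma}$ with $m>1+\sigma$ and $\limsup_{|z|\to\infty}\theta(z)^{-m}|a(z)|>0$. Then \eqref{eq:CP} has no propagation law.
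\end{prop}

\begin{proof}
Suppose that it has one. By Proposition \ref{prop:necessary} the order of $b$ is less than $m$, so there is a nonzero limit symbol $q=\lim p_{\lambda_j}$. By Lemma \ref{lem:rigidity}, $H_q\varpi\neq0$ at some point. After multiplying all $\lambda_j$ by a constant we may assume that this point is $\omega\in\Sph$. Choose $s\in(0,T_0]$ such that $\omega':=\varpi(\exp(sH_q)\omega)\neq\omega$. For large $j$ set
\[
z_j=\Lambda_{\lambda_j}\omega,\qquad t_j=s\lambda_j^{-\kappa},\qquad z_j'=\Phi_{t_j}z_j,\qquad f_j=\fy_{z_j},\qquad f_j'=\cK_{t_j}f_j.
\]
Then $t_j\to0$. By \eqref{eq:scaling} we have $\rho(z_j')\asymp\lambda_j$ and $\varpi(z_j')\to\omega'$. By Proposition \ref{prop:necessary}, $(f_j')$ is concentrated at $(z_j')$.

Fix $|t|<T$ and $\ep,k>0$. For each summable sequence $(c_j)$, Lemma \ref{lem:sums} shows that the wave front set of $\sum_jc_j\lambda_j^kf_j$ is contained in $[\omega]$. By Lemma \ref{lem:pointmap} and the continuity of $\cK_t$,
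\[
\sup_{|\varpi(z)-F_t\omega|\geqs\ep}\theta(z)^k\Big|\sum_jc_j\lambda_j^kV_\fy\cK_tf_j(z)\Big|<\infty.
\]
The Banach--Steinhaus theorem, on the space of summable sequences, gives
\begin{equation}\label{eq:BS}
|V_\fy\cK_tf_j(z)|\leqs C_{t,\ep,k}\,\lambda_j^{-k}\theta(z)^{-k}\quad\text{when}\quad|\varpi(z)-F_t\omega|\geqs\ep.
\end{equation}
In the same way \eqref{eq:BS} holds with $f_j'$ and $\omega'$ in place of $f_j$ and $\omega$.

By \eqref{eq:apriori} we have $1=\|f_j\|_0\lesssim\|\cK_tf_j\|_{N_0}$, uniformly for $|t|\leqs T$. Consider the mean directions
\[
\beta_j(t)=\|\cK_tf_j\|_{N_0}^{-2}\int\varpi(z)\,w(z)^{2N_0}|V_\fy\cK_tf_j(z)|^2\dd z.
\]
They are continuous in $t$, and $|\beta_j|\leqs1$. Since $\cK_{t+t_j}f_j=\cK_tf_j'$, the estimates \eqref{eq:BS} imply
\[
\beta_j(t)\to F_t\omega,\qquad\beta_j(t+t_j)\to F_t\omega',\qquad|t|<T.
\]
For $0<\tau<T$ we have $\big|\int_0^\tau(\beta_j(t+t_j)-\beta_j(t))\dd t\big|\leqs2t_j$. By dominated convergence $\int_0^\tau(F_t\omega'-F_t\omega)\dd t=0$ for all such $\tau$. Thus $F_t\omega'=F_t\omega$ for almost all $t\in(0,T)$, which contradicts the injectivity of $F_t$.
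\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\sigma>0$ be real, let $m\geqs1+\sigma$, and let $a\in G^{m,\sigma}$ be complex-valued. If $m>1+\sigma$, assume that the order is exact, that is $\limsup_{|z|\to\infty}\theta(z)^{-m}|a(z)|>0$. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The problem \eqref{eq:CP} has a propagation law.
\item We have $m=1+\sigma$, and \eqref{eq:M} and \eqref{eq:H} hold.
\end{enumerate}
If they hold, then the function $a_0$ in \eqref{eq:H} is smooth on $\rr{2d}\setminus0$, its Hamilton flow $\chi_t$ and the propagator $\cK_t$ are defined for all $t\in\ro$, and
\begin{equation}\label{eq:main}
\WF(\cK_tu_0)=\chi_t\WF(u_0),\qquad t\in\ro,\quad u_0\in\cS'(\rr d).
\end{equation}
\end{thm}

\begin{proof}
Assume (ii). The claims about $a_0$ and $\chi_t$ were shown in Section \ref{sec:flows}, and $\cK_t$ is given by Theorem \ref{thm:wellposed}. Let $|t|\leqs T_0$ and $z\neq0$. By Proposition \ref{prop:nonconic}, $u_0$ is regular on $[z]$ if and only if $\cK_tu_0$ is regular on $\Phi_t[z]$. By \eqref{eq:flowlimit} this is equivalent to regularity on $\chi_t[z]=[\chi_tz]$. So \eqref{eq:main} holds for $|t|\leqs T_0$, and for all $t$ by the group laws. In particular (i) holds.

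Assume (i). Proposition \ref{prop:supercritical} gives $m=1+\sigma$, and Theorem \ref{thm:wellposed} gives \eqref{eq:M}. It remains to show that there is only one limit symbol.

Let $q=\lim p_{\lambda_j}$ be a limit symbol and let $y\neq0$. Put $z_j=\Lambda_{\lambda_j}y$ and $u=\sum_j\fy_{z_j}$. Then $\WF(u)=[y]$ by Lemma \ref{lem:sums}. For small $|t|$ the functions $\cK_t\fy_{z_j}$ are concentrated at $\Phi_tz_j$, and $\Lambda_{\lambda_j}^{-1}\Phi_tz_j\to\exp(tH_q)y$ by \eqref{eq:scaling}. Lemma \ref{lem:sums} therefore gives
\[
\WF(\cK_tu)\subseteq[\exp(tH_q)y].
\]
Equality holds, since $\cK_tu\notin\cS$.

Let $q'$ be another limit symbol. The same construction gives $u'$ with $\WF(u')=[y]$ and $\WF(\cK_tu')=[\exp(tH_{q'})y]$. By (i),
\[
\varpi(\exp(tH_q)y)=\varpi(\exp(tH_{q'})y)
\]
for small $|t|$. Differentiation at $t=0$ gives $H_{q-q'}\varpi(y)=0$. As $y$ is arbitrary, Lemma \ref{lem:rigidity} shows that $q=q'$. This proves \eqref{eq:H}.
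\end{proof}

\begin{cor}\label{cor:polynomial}
Let $\sigma>0$ and let $a=\sum c_{\alpha\beta}x^\alpha\xi^\beta$ be a polynomial. Then \eqref{eq:CP} has a propagation law if and only if $\im a$ is constant and $c_{\alpha\beta}=0$ whenever $|\alpha|+\sigma|\beta|>1+\sigma$.
\end{cor}

\begin{proof}
A nonzero polynomial has the exact order $\max\{|\alpha|+\sigma|\beta|:c_{\alpha\beta}\neq0\}$. If this is at most $1+\sigma$, then \eqref{eq:H} holds. In that case \eqref{eq:M} implies $\im a\in G^{\delta,\sigma}$ by Lemma \ref{lem:bootstrap}, so that $\im a$ is constant because $\delta<\nu$. Conversely a constant imaginary part satisfies \eqref{eq:M}.
\end{proof}

\section{Propagation for Hamiltonians with non-smooth principal symbols}\label{sec:rough}

In this section $T>0$ is arbitrary, and $a=p+ib$ may depend on time. We assume that $a$ is continuous on $[-T,T]\times\rr{2d}$ and smooth in $z$, and that
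\begin{equation}\label{eq:R1}
\nabla_xp(t)\in S^\sigma,\qquad\nabla_\xi p(t)\in S^1,\qquad b(t)\in S^0,
\end{equation}
uniformly in $t$. Thus only the first derivative of $p$ has to lower the order. It follows that $a(t)$ is bounded in $S^{1+\sigma}$, and by \eqref{eq:LK} it is continuous in $t$ with values in $S^{2+\sigma}$.

We also assume that there is a real function $a_0(t,z)$, satisfying \eqref{eq:hom} for each $t$, such that $\nabla_za_0$ exists and is continuous on $[-T,T]\times(\rr{2d}\setminus0)$, and
\begin{equation}\label{eq:R2}
\theta^{-\sigma}|\nabla_x(p-a_0)|+\theta^{-1}|\nabla_\xi(p-a_0)|\to0\quad\text{as}\quad|z|\to\infty,
\end{equation}
uniformly in $t$. All these assumptions are invariant under time reversal and under complex conjugation of $a$.

\begin{lem}\label{lem:energy}
Let $I=[t_1,t_2]\subseteq[-T,T]$, and let $\phi\in C^\infty(I\times\rr{2d})$ be real-valued with $\phi(t,z)=\phi(t,\varpi(z))$ for $|z|\geqs1$. Suppose that for some $\eta>0$
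\begin{equation}\label{eq:barrier}
(\partial_t+H_{a_0})\phi\leqs-\eta\quad\text{where}\quad\phi\geqs0\ \text{ and }\ |z|>1.
\end{equation}
Let $k\in C^\infty(\ro)$ be nondecreasing and constant on $(-\infty,0]$, and put $W=w^{2k(\phi)}$. If $u\in C^1(I,\cS)$ satisfies $\partial_tu+ia^wu=0$, then
\begin{equation}\label{eq:energy}
\mathcal N(t):=\int W(t,z)|V_\fy u(t)(z)|^2\dd z\leqs C\mathcal N(t_1),\qquad t\in I,
\end{equation}
with $C$ independent of $u$. If $k$ is constant, then \eqref{eq:R2} and \eqref{eq:barrier} are not needed, and $C$ depends on $a$ only through the bounds in \eqref{eq:R1}.
\end{lem}

\begin{proof}
All estimates below are uniform in $t$. We have
\begin{equation}\label{eq:W}
|\partial_t^j\partial_x^\alpha\partial_\xi^\beta W|\lesssim W(\log w)^{j+|\alpha+\beta|}w^{-|\alpha|-\sigma|\beta|}.
\end{equation}
Let $\lambda=\max(w(z),w(z'))$. If $|z-z'|\leqs\lambda^\delta$, then \eqref{eq:W} shows that $|\log W(z)-\log W(z')|$ is bounded. Otherwise this quantity is $O(\log\lambda)=O(\log(2+|z-z'|))$. Hence $W$ is an order function. So is
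\[
Y=W\big(1+k'(\phi)\log w\big),
\]
since the second factor is Lipschitz continuous and at least one. The convolution $\wt W=W*\Psi$ satisfies the bounds \eqref{eq:W}, and $\wt W-W$ satisfies them with an additional factor $w^{-\nu}\log w$.

By \eqref{eq:wick}, $\mathcal N=(\wt W^wu,u)$. So $\mathcal N'=(\Theta^wu,u)$, where
\[
\Theta=\partial_t\wt W+i(p\#\wt W-\wt W\#p)+b\#\wt W+\wt W\#b.
\]
The last two terms lie in $S(W)$. We expand the commutator by \eqref{eq:product} with $N=2$. For $|\alpha+\beta|=2$, the pair $(\partial_x^\beta\partial_\xi^\alpha p,\partial_x^\alpha\partial_\xi^\beta\wt W)$ belongs to $S^1\times S(Ww^{-1})$ if $\alpha\neq0$, and to $S^\sigma\times S(Ww^{-\sigma})$ if $\alpha=0$. So the remainders lie in $S(W)$. Since also $(\partial_t+H_p)(\wt W-W)\in S(W)$ and $H_pw\in S^1$, we obtain $\Theta-F\in S(W)$, where
\[
F=2(Y-W)\psi,\qquad\psi=(\partial_t+H_p)\phi\in S^0.
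\]
By \eqref{eq:form} and Gr\"onwall's inequality it remains to prove $(F^wu,u)\leqs C\mathcal N$. If $k$ is constant then $F=0$, and we are done.

By \eqref{eq:R2}, $\psi-(\partial_t+H_{a_0})\phi\to0$ at infinity. For $|z|>1$ the function $(\partial_t+H_{a_0})\phi$ depends continuously on $(t,\varpi(z))$ alone. This has two consequences. First, \eqref{eq:barrier} gives $\psi\leqs-\eta/2$ where $k'(\phi)\neq0$ and $|z|$ is large. Hence
\begin{equation}\label{eq:sign}
F\leqs-\eta Y+CW.
\end{equation}
Secondly, the oscillation of $\psi$ on unit balls tends to zero at infinity. By \eqref{eq:LK}, $\partial^\gamma\psi\to0$ at infinity for $\gamma\neq0$.

For $\gamma\neq0$ we also have $\partial^\gamma(Y-W)=o(W)$, and so $\partial^\gamma F=o(Y)$. Therefore $F-F*\Psi$ and all its derivatives are $o(Y)$. This symbol is thus the sum of one with compact support and one that is as small as we wish in any given seminorm of $S(Y)$. From \eqref{eq:wick} and \eqref{eq:form} we conclude that
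\[
(F^wu,u)\leqs\int(F+\eta Y+CW)|V_\fy u|^2\dd z,
\]
and \eqref{eq:sign} finishes the proof.
\end{proof}

\begin{thm}\label{thm:rough}
Let $\sigma>0$, and let $a$ and $a_0$ satisfy the assumptions of this section. For each $r\in\ro$ and $u_0\in M_r$, the problem \eqref{eq:CP} has a unique solution $u\in C^1([-T,T],\cS')$, and $u\in C([-T,T],M_r)$.

Let $s\in\ro\cup\{\infty\}$, $|t_0|\leqs T$ and $z_0\in\WFs(u(t_0))$. Then there is an integral curve $z:[-T,T]\to\rr{2d}\setminus0$ of $H_{a_0}$ such that $z(t_0)=z_0$ and
\[
z(t)\in\WFs(u(t)),\qquad|t|\leqs T.
\]
In particular, if the integral curves are uniquely determined by their value at any one time, and $\chi_t$ is the flow from time $0$ to time $t$, then
\begin{equation}\label{eq:roughlaw}
\WFs(u(t))=\chi_t\WFs(u_0),\qquad|t|\leqs T,\quad s\in\ro\cup\{\infty\}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Existence and uniqueness.} Let $\zeta\in C_c^\infty(\rr{2d})$ be real and equal to one near the origin. The symbols $a_j=(\zeta\circ\Lambda_j^{-1})a$, $j\geqs1$, satisfy \eqref{eq:R1} uniformly, and $a_j\to a$ in $S^{2+\sigma}$ uniformly in $t$. Each $a_j^w$ is bounded on every $M_r$, so it has a propagator. By Lemma \ref{lem:energy} with $k=r$, these propagators are bounded on $M_r$ uniformly in $j$.

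For $u_0\in\cS$, Duhamel's formula now shows that the corresponding solutions form a Cauchy sequence in $C([-T,T],M_r)$ for every $r$. The limit solves \eqref{eq:CP}, belongs to $C^1([-T,T],\cS)$, and satisfies $\|u(t)\|_r\lesssim\|u_0\|_r$. Existence for $u_0\in M_r$ follows by density. Any other initial time can be used in the same way. Uniqueness follows by duality, as in Theorem \ref{thm:wellposed}.

\emph{A local estimate.} The field $H_{a_0}$ commutes with dilations, so it projects to the continuous vector field $X(t,\omega)=H_{a_0(t)}\varpi(\omega)$ on $\Sph$. Put $\Sigma_t=\WFs(u(t))\cap\Sph$. We may assume $s>r$. We claim that for each $\ep>0$ there is $\tau_\ep>0$ such that
\begin{equation}\label{eq:local}
\omega\in\Sigma_{t_2},\quad|t_1-t_2|\leqs\tau_\ep\quad\Longrightarrow\quad\dist\big(\omega+(t_1-t_2)X(t_2,\omega),\Sigma_{t_1}\big)\leqs3\ep|t_1-t_2|.
\end{equation}
By time reversal we may assume $\tau=t_2-t_1>0$. With $v=X(t_2,\omega)$, define for $t_1\leqs t\leqs t_2$ and $|z|\geqs1$
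\[
\phi(t,z)=\ep(2\tau+t_2-t)-\big(\ep^2\tau^2+|\varpi(z)-\omega-(t-t_2)v|^2\big)^{\frac12},
\]
and extend $\phi$ smoothly to $|z|<1$. Where $\phi\geqs0$ and $|z|\geqs1$ we have $|\varpi(z)-\omega-(t-t_2)v|\leqs3\ep\tau$. By the uniform continuity of $X$, we get there
\[
(\partial_t+H_{a_0})\phi\leqs-\ep+|X(t,\varpi(z))-v|\leqs-\ep/2
\]
if $\tau_\ep$ is small enough. So \eqref{eq:barrier} holds.

Suppose that the conclusion of \eqref{eq:local} fails. Then $\Sigma_{t_1}$ does not meet the compact set $\Sph\cap\{\phi(t_1,\cdot)\geqs0\}$. If $s<\infty$, choose $k$ in Lemma \ref{lem:energy} with $k=r$ on $(-\infty,0]$ and $k=s$ on $[\ep\tau/2,\infty)$. Then $\mathcal N(t_1)<\infty$. The Schwartz space is dense in the modulation space with weight $W(t_1,\cdot)^{1/2}$ \cite[Proposition~11.3.4]{Grochenig}, and this space embeds in $M_r$. Hence \eqref{eq:energy} extends to $u$ by approximation and Fatou's lemma. Since $\phi(t_2,\omega)=\ep\tau$, it follows that $w^sV_\fy u(t_2)$ is square integrable on $[\omega]_{\ep'}$, for some $\ep'>0$ that does not depend on $s$. This contradicts $\omega\in\Sigma_{t_2}$. If $s=\infty$, we apply the argument with every finite exponent and reach the same contradiction.

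\emph{The curve.} Let $0<\ep<1$. We start from $\varpi(z_0)\in\Sigma_{t_0}$ and apply \eqref{eq:local} repeatedly, in both time directions, with steps at most $\min(\ep,\tau_\ep)$. This gives a polygon $\gamma_\ep:[-T,T]\to\rr{2d}$ with vertices $\omega_j\in\Sigma_{t_j}$, whose velocity on the side issuing from $\omega_j$ is $X(t_j,\omega_j)+O(\ep)$. By \eqref{eq:local} we also have $\dist(\gamma_\ep(t),\Sigma_t)\lesssim\ep$ for all $t$.

The polygons are uniformly Lipschitz, so a subsequence converges uniformly as $\ep\to0$. The limit $\gamma$ satisfies $\gamma'=X(t,\gamma)$, and $\gamma(t)\in\Sigma_t$ because $\Sigma_t$ is closed. The required curve is $z(t)=\Lambda_{\lambda(t)}\gamma(t)$, where $\lambda'/\lambda=(H_{a_0(t)}\rho)(\gamma(t))$ and $\lambda(t_0)=\rho(z_0)$. Taking $t_0=0$ and $t_0=t$ gives the two inclusions in \eqref{eq:roughlaw}.
\end{proof}

\begin{cor}\label{cor:rough}
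Under the assumptions of Theorem \ref{thm:rough}, the equality \eqref{eq:roughlaw} holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The gradient $\nabla_za_0$ is locally Lipschitz in $z\neq0$, uniformly in $t$.
\item The dimension is $d=1$.
\item We have $a_0=A(x)+B(\xi)$, where $A$ and $B$ are homogeneous of degrees $1+\sigma$ and $1+1/\sigma$, and are smooth with nonzero gradients on $\rr d\setminus0$.
\end{enumerate}
\end{cor}

\begin{proof}
We check uniqueness of the integral curves, which is clear in case (i).

On $\Sph$ the difference $H_{a_0}-X$ is a multiple of $\cE$. So $\eabs{X,\J\cE}=\eabs{\nabla a_0,\cE}=(1+\sigma)a_0$. If $d=1$, then $\Sph$ is a circle transversal to $\cE$, and this identity shows that $X$ is $a_0$ times a smooth field. Hence $X$ is Lipschitz. The projection of a curve is thus unique, and it determines the curve. This proves (ii).

In case (iii) the field is smooth where $x\neq0$ and $\xi\neq0$. Let $z$ and $\wt z$ be two curves through $(0,\xi_0)$, $\xi_0\neq0$, at time zero. Both $x$-components equal $t\nabla B(\xi_0)+o(t)$. So the Hessian of $A$ is $O(|t|^{\sigma-1})$ on the segment between them, and
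\[
|z'-\wt z'|\lesssim(1+|t|^{\sigma-1})|z-\wt z|
\]
for small $t\neq0$. The factor is integrable, and Gr\"onwall's inequality gives $z=\wt z$ near $t=0$. The points $(x_0,0)$ are treated symmetrically.
\end{proof}

\begin{rem}
If $a\in G^{1+\sigma,\sigma}$ satisfies \eqref{eq:H} and $\im a$ is bounded, then \eqref{eq:R1} follows from \eqref{eq:G} and \eqref{eq:interpolation}, and \eqref{eq:R2} follows from $p_\lambda\to a_0$ in $C^1$. For these symbols \eqref{eq:main} therefore holds at each Sobolev order separately.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{example}
Let $a_0\in C^\infty(\rr{2d}\setminus0)$ be real and satisfy \eqref{eq:hom}. Then \eqref{eq:main} holds for every smooth $a$ that equals $a_0+a_1+ib$ outside a ball, where $a_1,b\in G^{1+\sigma,\sigma}$ are real, $a_1=o(\theta^{1+\sigma})$ and $|b|\lesssim\log w$. One may take $a_1=w^{1+\sigma}/\log w$. This contains \cite[Theorem~8.3]{CRW1} and \cite[Theorem~1.4]{CRW2}. It also contains the result \cite[Theorem~5.1]{CRW1} on $a=P(\xi)+\eabs{v,x}$, now for every real polynomial $P$ of degree at least two and every $v\in\rr d$.
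\end{example}

\begin{example}
For $a=(2+\sin\log w)w^{1+\sigma}$ the problem is well posed, but \eqref{eq:H} fails, so there is no propagation law. By Corollary \ref{cor:polynomial}, the oscillator $a=|x|^{2k}+|\xi|^{2l}$ with integers $k,l\geqs1$ has a propagation law only if $2k-1\leqs\sigma\leqs1/(2l-1)$, that is $k=l=\sigma=1$. Hence no choice of $\sigma$ works for an anharmonic oscillator.
\end{example}

\begin{example}
Condition \eqref{eq:M} is not a pointwise bound. Let $d=\sigma=1$ and
\[
p=\tfrac12(x^2+\xi^2),\qquad f=\sin\big(xw^{-1}(\log w)^2\big),\qquad b=H_pf.
\]
Then $b\in G^{\ep,1}$ for all $\ep>0$, and $g=f\circ\Phi_t-f$ is bounded. So \eqref{eq:main} holds for $a=p+ib$, although $|b(0,\xi)|=(\log|\xi|)^2$ for large $|\xi|$. For $a=p+i(\log w)^2$ the problem is not well posed.
\end{example}

\begin{example}\label{ex:exact}
The assumption of exact order in Theorem \ref{thm:main} cannot be omitted. Let $r>1+\sigma$, $\omega\in\Sph$, $\lambda_j=2^{j^2}$ and $z_j=\Lambda_{\lambda_j}\omega$. With $c$ as in the proof of Proposition \ref{prop:packets}, put
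\[
a(z)=\sum_{j\geqs1}\lambda_j^r\,c\big(j\Lambda_{\lambda_j}^{-1}(z-z_j)\big).
\]
Then $a\in G^{r+1,\sigma}\setminus G^{1+\sigma,\sigma}$. Suppose that $W\in G^{n,\sigma}$ is constant on a $\ds$-ball of fixed radius around $z_j$ for each large $j$, and let $\wt W=W*\Psi$. The derivatives of $\wt W$ of positive order decay rapidly on $\supp a$. So \eqref{eq:product} gives $a\#\wt W-\wt W\#a\in\cS(\rr{2d})$, and the same holds uniformly for the partial sums of $a$.

For each $s$ there is such a function $W\asymp\theta^{2s}$. It gives an energy estimate in $M_s$, and well-posedness in every $M_s$ follows as in Theorem \ref{thm:rough}, with the partial sums as approximations. Duhamel's formula then shows that $\wt W^wu\in\cS$ implies $\wt W^w\cK_tu\in\cS$, for every $W$ as above. Each ray can be microlocalized by a cutoff $W\in G^{0,\sigma}$ that is locally constant near $[\omega]$. Hence $\WF(\cK_tu)=\WF(u)$ for all $t$ and $u$.
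\end{example}

\begin{example}
Let $\sigma>0$, $c_1,c_2\in\ro\setminus0$ and
\[
a(x,\xi)=c_1\eabs x^{1+\sigma}+c_2\eabs\xi^{1+\frac1\sigma},\qquad a_0(x,\xi)=c_1|x|^{1+\sigma}+c_2|\xi|^{1+\frac1\sigma}.
\]
Conditions \eqref{eq:R1} and \eqref{eq:R2} hold, so Corollary \ref{cor:rough}~(iii) gives \eqref{eq:roughlaw} for all $t\in\ro$. If $\sigma=1/(2k-1)$ with an integer $k\geqs2$, the same is true for $a=c_1\eabs x^{1+\sigma}+c_2|\xi|^{2k}$. This is the Hamiltonian of \cite[Example~9.2]{CRW1}, regularized at $x=0$. Some regularization there is needed, because multiplication by $|x|^{1+\sigma}$ does not preserve $\cS$.
\end{example}

\begin{example}\label{ex:branch}
Let $d=2$, $\sigma=\frac13$ and $a=\xi_1^2\xi_2^2-\eabs{x_2}^{4/3}$. Theorem \ref{thm:rough} applies with $a_0=\xi_1^2\xi_2^2-|x_2|^{4/3}$. In the coordinates $(x_1,x_2,\xi_1,\xi_2)$, both
\[
z_\pm(t)=\big(\tfrac35\tau^5,\ \pm\tau^3,\ 1,\ \pm\tau^2\big),\qquad\tau=\tfrac23t\geqs0,
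\]
are integral curves of $H_{a_0}$ that start at $z_0=(0,0,1,0)$. By Lemma \ref{lem:sums} there are solutions $u_\pm$ with $\WF(u_\pm(1))=[z_\pm(1)]$. The field is smooth where $x_2\neq0$, so every integral curve that meets $[z_\pm(1)]$ at time one is a dilate of $z_\pm$ on $[0,1]$. Theorem \ref{thm:rough} gives
\[
\WF(u_+(0))=\WF(u_-(0))=[z_0].
\]
The solution $u_++u_-$ thus has one singular ray at time zero and two at time one. So the integral curves in Theorem \ref{thm:rough} cannot in general be replaced by a flow.
\end{example}

\end{document}
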